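\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Nonuniqueness of solutions to the vacuum Einstein conformal constraint equations for powers of a generic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen proved that on a closed Yamabe-positive manifold without conformal Killing vector fields, the vacuum conformal equations with mean curvature $t\tau^a$ have two solutions for $a$ large and $t$ small, provided that $|L(d\tau/\tau)|\le c|d\tau/\tau|^2$. We show that for smooth data this inequality confines the result to topological spheres, and we reach the same conclusion without it. Our result holds for every positive Morse function $\tau$ and, if the metric is generic, for every $\tau$ whose Hessian is nonzero at the maximum points of $|\tau|$. In the first case we also prove that there is no solution for large $t$. An example shows that this last statement fails for general nonconstant $\tau$.
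\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$. By the work of Choquet-Bruhat \cite{CB}, a metric $\widetilde g$ and a symmetric tensor $\widetilde K$ on $M$ are the initial data of a vacuum spacetime exactly when they obey the \textit{constraint equations}
\begin{equation}\label{constraints}
R_{\widetilde g}-|\widetilde K|^2_{\widetilde g}+(\mathrm{tr}_{\widetilde g}\widetilde K)^2=0,
\qquad
\mathrm{div}_{\widetilde g}\widetilde K=d(\mathrm{tr}_{\widetilde g}\widetilde K).
\end{equation}
The conformal method \cite{Li,CBY} constructs solutions from seed data $(g,\tau,\sigma)$, consisting of a metric, a function and a TT-tensor, that is, a symmetric, trace-free and divergence-free tensor. All seed data in this article are smooth. Put $N=\frac{2n}{n-2}$ and
$$
(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\mathrm{div}\,W)g_{ij}.
$$
The pair $\widetilde g=\varphi^{N-2}g$, $\widetilde K=\frac\tau n\widetilde g+\varphi^{-2}(\sigma+LW)$ solves \eqref{constraints} when the positive function $\varphi$ and the $1$-form $W$ solve the \textit{conformal equations}
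\begin{equation}\label{CE}
\begin{aligned}
\frac{4(n-1)}{n-2}\Delta\varphi+R\varphi&=-\frac{n-1}{n}\tau^2\varphi^{N-1}+|\sigma+LW|^2\varphi^{-N-1},\\
-\frac12L^*LW&=\frac{n-1}{n}\varphi^Nd\tau.
\end{aligned}
\end{equation}
Here $\Delta=-\mathrm{div}\,\nabla$, $R$ is the scalar curvature of $g$, and $L^*$ is the formal adjoint of $L$. The two equations are known as the Lichnerowicz equation and the vector equation.

Suppose that $g$ is Yamabe-positive with no conformal Killing vector field, and that $\sigma\not\equiv0$. If $\tau$ is constant or nearly so, \eqref{CE} has exactly one solution \cite{Isenberg,ACI}. For arbitrary $\tau$ and small $\sigma$ a solution was found in \cite{HNT,MaxwellNonCMC}, and it is the only one whose volume is below a certain bound \cite{Gicquaud}. Maxwell observed nonuniqueness for symmetric data on flat tori \cite{MaxwellModel}. In the Yamabe-positive case it was established by Nguyen, who built on the limit equation of Dahl, Gicquaud and Humbert \cite{DGH}. He assumes that $\tau>0$ is nonconstant and satisfies
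\begin{equation}\label{old}
\bigg|L\bigg(\frac{d\tau}{\tau}\bigg)\bigg|\le c\bigg|\frac{d\tau}{\tau}\bigg|^2.
\end{equation}
The main theorem of \cite{NguyenProgress}, which allows data of Sobolev regularity, then gives two solutions
\begin{itemize}
\item[(i)] for $(g,t\tau^a,\sigma)$, if $a>\frac c2\sqrt{\frac n{n-1}}$ and $t>0$ is small;
\item[(ii)] for $(g,\tau^a,\sigma)$, if $\tau<1$ and $a$ is large.
\end{itemize}
Under \eqref{old} and for large $a$, the earlier article \cite{NguyenNonexistence} gives a solution with $\sigma\equiv0$. It also gives nonexistence for large $t$ when $\sigma$ vanishes near the critical points of $\tau$.

Condition \eqref{old} is very restrictive. We shall see in Proposition \ref{sphere} that it forces $\tau$ to have exactly two critical points and $M$ to be homeomorphic to a sphere. Dilts, Holst, Kozareva and Maxwell \cite{DHKM} pointed out that \eqref{old} is not generic and that \cite{NguyenProgress} says nothing about large data, and they studied both questions numerically; see also the recent discussion in \cite{CN}. Our first result answers both for an open dense set of positive functions $\tau$, with no topological assumption beyond the positivity of the Yamabe invariant.

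\begin{Theorem}\label{main1}
Let $g$ be a Yamabe-positive metric with no conformal Killing vector field. Let $\tau>0$ be a function whose Hessian has rank at least two at each critical point, for instance a Morse function. Then there is $a_0=a_0(g,\tau)$ such that the following assertions hold for every TT-tensor $\sigma\not\equiv0$.
\begin{itemize}
\item[1.] Let $a\ge a_0$. The system \eqref{CE} with data $(g,t\tau^a,\sigma)$ has at least two solutions for all sufficiently small $t>0$. With data $(g,\tau^a,0)$ it has at least one.
\item[2.] If $|\tau|\le1$, the system with data $(g,\tau^a,\sigma)$ has at least two solutions for all sufficiently large $a$.
\item[3.] There are $a_1$ and $C$, depending on $(g,\tau,\sigma)$, such that the system with data $(g,t\tau^a,\sigma)$ has no solution when $a\ge a_1$ and $t(\min\tau)^a\ge Ca^{36n}$.
\end{itemize}
\end{Theorem}

By the third assertion there is no solution for $(g,\tau^a,\sigma)$ when $\min\tau>1$ and $a$ is large, so the constant $1$ in the second assertion is optimal. The substitution $(\varphi,W)\mapsto(t^{(n-2)/2}\varphi,t^{n-1}W)$ turns the data $(g,t\tau^a,\sigma)$ into $(g,\tau^a,t^{n-1}\sigma)$. Thus small and large $t$ correspond to small and large TT-tensors.

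Metrics without local conformal Killing vector fields form a residual set \cite{BCS,LS}. For such metrics nonuniqueness needs no assumption on $\tau$ away from the maximum points of $|\tau|$. In particular $\tau$ may vanish or change sign, and we write $\tau^a$ for $|\tau|^{a-1}\tau$.

\begin{Theorem}\label{main2}
Let $g$ be a Yamabe-positive metric with no nonzero conformal Killing vector field on any open subset of $M$. Let $\tau$ be any function whose Hessian is nonzero at the points where $|\tau|$ attains its maximum. Then assertions 1 and 2 of Theorem \ref{main1} hold.
\end{Theorem}

Theorem \ref{main1} does not extend to all nonconstant $\tau>0$: for $n\ge4$, Proposition \ref{counterexample} shows that its third assertion can fail when the Hessian has rank one. We do not know whether the first two assertions hold for all nonconstant $\tau$.

We borrow two ideas from earlier work. The limit equation was integrated against $d\tau/\tau$ in \cite[Proposition 1.6]{DGH} and \cite{NguyenNonexistence}, and the deformation of \eqref{CE} by a constant $k^2$ comes from \cite{NguyenProgress}. We add a correction of the test field by a TT-tensor, and an estimate that excludes solutions of one prescribed size without bounding all solutions. The Leray--Schauder degree then takes the place of the half-continuity method of \cite{NguyenProgress}; for another use of degree theory in this subject see \cite{Anderson}.

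Section \ref{sec.pairs} introduces test pairs and constructs them. Section \ref{sec.lich} contains the estimates for the Lichnerowicz equation. The two theorems are proved in Section \ref{sec.proof}, and the assumptions on $\tau$ are examined in Section \ref{sec.assumptions}.

\section{The method of test pairs}\label{sec.pairs}

From now on $\tau$ is nonconstant, $g$ has no conformal Killing vector field on $M$, and
$$
b:=\sqrt{\frac{n-1}{n}},\qquad X:=\frac{d\tau}{|\tau|}\quad\text{on }\{\tau\ne0\}.
$$
Integrals are taken with respect to the volume measure of $g$ unless another measure is shown.

\subsection{Motivation}

For $\tau>0$, large solutions with mean curvature $\tau^a$ are governed by the limit equation $-\frac12L^*LW=ab|LW|X$ of \cite{DGH}. Integrating it against a $1$-form $Y$ gives
$$
ab\int_M|LW|\la X,Y\ra=-\frac12\int_M\la LW,LY\ra.
$$
For large $a$ the left side dominates if $|LY|\le c\la X,Y\ra$, but this inequality is hard to satisfy near a critical point of $\tau$. However, the right side does not change when a TT-tensor is subtracted from $LY$. Moreover, for a solution of finite size the limit equation is a good approximation only where $|\tau|$ is above some level, and the source of the vector equation is negligible below that level. These two observations suggest the following notion.

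\begin{definition}\label{pair}
A \textbf{test pair} for $\tau$, with levels $0<\alpha<\beta<\max|\tau|$ and constant $c>0$, consists of a smooth $1$-form $Y$ and a bounded measurable trace-free symmetric tensor $B$ on $M$ such that
\begin{itemize}
\item[(T1)] $\int_M\la LY-B,LW\ra=0$ for every $1$-form $W$ of class $C^1$;
\item[(T2)] $\la X,Y\ra\ge|X|^2$ on $\{|\tau|\ge\alpha\}$;
\item[(T3)] $|B|\le c\la X,Y\ra$ on $\{|\tau|\ge\beta\}$, and $B=0$ elsewhere.
\end{itemize}
The pair is \textbf{global} if $\beta\le\min|\tau|$. In that case the inequalities hold on all of $M$, and we take $\beta=\min|\tau|$.
\end{definition}

\begin{example}\label{oldpair}
Condition \eqref{old} says that $(X,LX)$ is a global test pair with constant $c$.
\end{example}

\subsection{The conformal Killing operator}

We need two classical facts. The first is the prolongation of the conformal Killing equation; compare \cite[Section 2]{BCS}. By a \textit{cube} we mean an open coordinate cube, centered at the origin, whose closure lies in the chart.

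\begin{lemma}\label{ode}
In a cube, let $\xi$ be the vector formed by the components of a $1$-form $W$ and their partial derivatives of order at most two. There are smooth matrices $\Theta_i$ and second order linear differential operators $\mathcal N_i$ with smooth coefficients, independent of $W$, such that
\begin{equation}\label{prolong}
\partial_i\xi=\Theta_i\xi+\mathcal N_i(LW),\qquad 1\le i\le n.
\end{equation}
In particular, the conformal Killing vector fields on a connected open set form a finite-dimensional space, and each is determined by its restriction to any nonempty open subset.
\end{lemma}

\begin{proof}
We have $\partial^2(LW)=\Pi(x)\partial^3W$ up to terms linear in $\xi$. The matrix $\Pi(x)$ is injective, because Euclidean conformal Killing vector fields have degree at most two when $n\ge3$. Applying the smooth left inverse $(\Pi^T\Pi)^{-1}\Pi^T$ gives \eqref{prolong}. If $LW=0$, then \eqref{prolong} is a homogeneous linear ordinary differential equation along every curve, which gives the last statement.
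\end{proof}

The second is Korn's inequality for $L$ (see \cite[Corollary 1.2]{Dain}): on a compact domain $K$ with Lipschitz boundary in dimension $n\ge3$,
\begin{equation}\label{korn}
\|V\|_{W^{1,2}(K)}\le C\big(\|LV\|_{L^2(K)}+\|V\|_{L^2(K)}\big).
\end{equation}

\begin{lemma}\label{traction}
Let $K\subset M$ be a compact domain with smooth boundary whose interior carries no nonzero conformal Killing vector field. Given a smooth $1$-form $F$ and a smooth symmetric tensor $G$ on $K$, there is a $1$-form $V$, smooth up to $\partial K$, such that
$$
\int_K\la LV,LW\ra=\int_K\la F,W\ra+\int_K\la G,LW\ra\qquad\text{for all }W\in W^{1,2}(K).
$$
\end{lemma}

\begin{proof}
By \eqref{korn} and Rellich's theorem, $\|LV\|_{L^2(K)}$ is an equivalent norm on $W^{1,2}(K)$. The Lax--Milgram lemma gives $V$, and boundary regularity for coercive systems \cite[Chapter 4]{McLean} shows that it is smooth.
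\end{proof}

\subsection{Construction of test pairs}

The critical points of $\tau$ will be handled by the following local statement.

\begin{lemma}\label{local}
Let $F$ be a smooth $1$-form with compact support in a cube $U$ with coordinates $(x_1,x')$, and let $\eta>0$. There are smooth $1$-forms $V,F'$ and a smooth trace-free symmetric tensor $B$, all with compact support in $U$, such that
$$
F+L^*LV=L^*B+F',\qquad|V|\le\eta|x_1|,\qquad|B|\le Cx_1^2,\qquad F'=0\text{ near }\{x_1=0\}.
$$
\end{lemma}

\begin{proof}
If the components of $V_j$ depend only on $x'$, then
$$
L^*L(x_1^jV_j)=-j(j-1)x_1^{j-2}SV_j+O(|x_1|^{j-1}),
$$
where $S$ is the principal symbol of $L^*L$ at $dx_1$. By ellipticity $S$ is invertible. We can therefore choose $V_2,V_3,V_4$ in turn, with compact support in $x'$, so that
$$
V:=\chi(x_1)\sum_{j=2}^4x_1^jV_j\qquad\text{satisfies}\qquad G:=F+L^*LV=O(|x_1|^3).
$$
Here $\chi$ is a cutoff function equal to $1$ near $0$, with support so small that $|V|\le\eta|x_1|$.

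With $\xi$ as in Lemma \ref{ode}, write $\la G,W\ra\,dv=\gamma\cdot\xi\,dx$, where $\gamma$ is smooth and $O(|x_1|^3)$. Solve the ordinary differential equation
$$
\partial_1\zeta+\Theta_1^T\zeta=-\gamma,\qquad\zeta(0,x')=0.
$$
The solution is smooth, has compact support in $x'$, and is $O(x_1^4)$. By \eqref{prolong} we have $\partial_1(\zeta\cdot\xi)=-\gamma\cdot\xi+\zeta\cdot\mathcal N_1(LW)$. Hence for every smooth $W$
$$
\int_U\chi\la G,W\ra=\int_U\chi\zeta\cdot\mathcal N_1(LW)\,dx+\int_U\chi'\zeta\cdot\xi\,dx.
$$
We integrate by parts on the right. The first term becomes $\int\la B,LW\ra$, where $B$ may be taken symmetric and trace-free. Since $B$ involves at most two derivatives of $\chi\zeta$, it is $O(x_1^2)$. The second term becomes $\int\la F'',W\ra$ with $F''$ supported in the support of $\chi'$. It remains to set $F':=F''+(1-\chi)G$.
\end{proof}

We can now prove the main result of this section. Numbers smaller than $\min|\tau|$ count as regular values of $|\tau|$.

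\begin{theorem}\label{construction}
Let $\beta\in(0,\max|\tau|)$ be a regular value of $|\tau|$, let $D=\{|\tau|>\beta\}$, and let $Z$ be the set of critical points of $\tau$ in $D$. Assume that $\nabla^2\tau\ne0$ at each point of $Z$, and that $D\setminus Z$ carries no nonzero conformal Killing vector field. Then $\tau$ has a test pair with upper level $\beta$.
\end{theorem}

\begin{proof}
\textit{Step 1. The complement of $D$.} We first find a smooth $1$-form $Y_0$ on $M$ and $\alpha\in(0,\beta)$ such that
\begin{equation}\label{Y0}
F_0:=L^*LY_0=0\quad\text{on }M\setminus D,\qquad\la X,Y_0\ra\ge\tfrac32|X|^2\quad\text{on }\{|\tau|\ge\alpha\}.
\end{equation}
If $D=M$, take $Y_0=2X$. Otherwise $M\setminus D$ is a compact domain with smooth boundary. The form $\int|LV|^2$ is coercive on $W^{1,2}(M)$, and hence on $W^{1,2}_0(M\setminus\overline D)$. So the Dirichlet problem $L^*LV=0$ in $M\setminus D$, $V=2X$ on $\partial D$, has a smooth solution. Extend it smoothly across $\partial D$ and join it to $2X$ by a cutoff in a thin collar inside $D$. Since $X\ne0$ on $\partial D$, continuity gives \eqref{Y0} when the collar is thin enough and $\alpha$ is close to $\beta$.

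\medskip
\textit{Step 2. The critical set.} At $p\in Z$ we have $\nabla X=\nabla^2\tau/|\tau|\ne0$. Hence there is a vector field $v$ such that the function $x_1:=X(v)$ has nonzero differential at $p$. We use it as first coordinate on a cube $U\Subset D$ centered at $p$. Then
\begin{equation}\label{x1}
|x_1|\le C|X|\quad\text{on }U,\qquad Z\cap U\subset\{x_1=0\}.
\end{equation}
Cover the compact set $Z$ by finitely many such cubes $U_i$, and choose $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ near $Z$. Let $V_i,B_i,F_i'$ be given by Lemma \ref{local} for $F=\chi_iF_0$. By \eqref{x1} we can take $\eta$ so small that $\sum|V_i|\le\frac12|X|$. Then $Y:=Y_0+\sum V_i$ satisfies (T2), we have $\sum|B_i|\le C|X|^2$, and
$$
L^*LY=L^*\Big(\sum B_i\Big)+F_1,\qquad F_1:=\Big(1-\sum\chi_i\Big)F_0+\sum F_i'.
$$
The smooth $1$-form $F_1$ has compact support in $\overline D\setminus Z$.

\medskip
\textit{Step 3. The remainder.} Let $\Omega$ be a component of the manifold with boundary $\overline D\setminus Z$. Exhaust it by connected compact domains $K_1\subset K_2\subset\cdots$ with smooth boundary. By Lemma \ref{ode}, the conformal Killing vector fields on the interior of $K_j$ form a finite-dimensional space, and restriction from $K_{j+1}$ to $K_j$ is injective. These restrictions are therefore bijective for large $j$. For such $j$, every conformal Killing vector field on the interior of $K_j$ extends to the interior of $\Omega$, and so vanishes.

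The support of $F_1$ meets only finitely many components. It is thus contained in a domain $K\subset\overline D\setminus Z$ to which Lemma \ref{traction} applies. Let $V$ be given by that lemma for $F=F_1$ and $G=0$, and put
$$
B:=\sum B_i+\mathbf 1_KLV.
$$
Then (T1) holds. Since $|X|$ has a positive lower bound on $K$, we get $|B|\le c|X|^2$ on $\overline D$ for some $c$, and $B=0$ elsewhere. Together with (T2) this gives (T3).
\end{proof}

\begin{corollary}\label{ranktwo}
Let $\tau>0$ have a Hessian of rank at least two at each critical point. Then $\tau$ has a global test pair. Given a TT-tensor $\sigma\not\equiv0$, the pair can be chosen so that $\int_M\la\sigma,B\ra=0$.
\end{corollary}

\begin{proof}
Let $Z$ be the critical set. Near each of its points there is a cube $U$ with $Z\cap U\subset\{x_1=x_2=0\}$. Hence $Z$ has measure zero and $M\setminus Z$ is connected. We claim that for every smooth TT-tensor $\sigma$ on $M$ and every smooth $1$-form $V$ on $M\setminus Z$,
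\begin{equation}\label{removable}
LV=\sigma\ \text{ on }M\setminus Z\qquad\Longrightarrow\qquad\sigma\equiv0\ \text{ and }\ V\equiv0.
\end{equation}
Indeed, any two points of $U\setminus\{x_1=x_2=0\}$ can be joined in this set by a path of coordinate length at most twice their distance. By \eqref{prolong} and Gronwall's lemma, the $2$-jet of $V$ is bounded there. So $V$ extends to a Lipschitz $1$-form on $M$ with $LV=\sigma$ almost everywhere. It follows that $\int|\sigma|^2=\int\la\sigma,LV\ra=0$, and then $V=0$.

By \eqref{removable} with $\sigma=0$, Theorem \ref{construction} applies with $\beta<\min\tau$ and gives a global pair $(Y,B)$.

Now let $\sigma\not\equiv0$. As in Step 3, exhaust $M\setminus Z$ by domains $K_j$ without conformal Killing vector fields. Let $V_j$ be given by Lemma \ref{traction} on $K_j$ for $F=0$ and $G=\sigma$, and put $S_j=\mathbf 1_{K_j}(\sigma-LV_j)$. Then $\int\la S_j,LW\ra=0$ for all $W$, and $\int\la\sigma,S_j\ra=\int|S_j|^2$. If every $S_j$ were zero, the $V_j$ would agree on their common domains and contradict \eqref{removable}. So some $S_j$ is nonzero, and we add to $B$ the multiple of $S_j$ that makes $\int\la\sigma,B\ra$ vanish. Since $S_j$ is bounded and supported away from $Z$, this only changes the constant $c$.
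\end{proof}

\section{The Lichnerowicz equation}\label{sec.lich}

In this section and the next, $g$ is Yamabe-positive. We write $P=\frac{4(n-1)}{n-2}\Delta+R$ and $q=4n$. The operator $P$ is invertible and its Green function is positive. We begin with known facts about the equation
\begin{equation}\label{lich}
P\varphi+b^2H^2\varphi^{N-1}=w^2\varphi^{-N-1}.
\end{equation}

\begin{theorem}[see \cite{MaxwellRough,MaxwellNonCMC} and {\cite[Section 3]{NguyenProgress}}]\label{known}
Let $H$ and $w$ be continuous, with $w\not\equiv0$. Then \eqref{lich} has a unique positive solution $\varphi\in W^{2,q}$. It lies below every positive supersolution in $W^{2,q}$. It depends continuously on the pair formed by $w\in C^0$ and a constant factor multiplying $H$.
\end{theorem}

\begin{lemma}\label{upper}
This solution satisfies $\|\varphi\|_{L^\infty}^{N+2}\le C(g)\|w\|_{L^q}^2$.
\end{lemma}

\begin{proof}
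Let $\theta$ be the first eigenfunction of $P$ with $\min\theta=1$, and let $\mu=\|w\|_{L^q}^{2/(N+2)}$. The function $\varphi_+=\mu\theta+\mu^{-N-1}P^{-1}(w^2)$ satisfies $\mu\le\varphi_+\le C\mu$ and $P\varphi_+\ge\mu^{-N-1}w^2\ge w^2\varphi_+^{-N-1}$. It is therefore a supersolution.
\end{proof}

Following \cite{NguyenProgress}, for $k\ge0$ we consider the system
\begin{equation}\label{kCE}
\begin{aligned}
P\varphi+b^2H^2\varphi^{N-1}&=\big(|\sigma+LW|^2+k^2\big)\varphi^{-N-1},\\
-\tfrac12L^*LW&=b^2\varphi^NdH,
\end{aligned}
\qquad H=t\tau^a,
\end{equation}
where $t>0$ and $a\ge1$. Its solutions satisfy $\varphi\in C^2$ and $W\in W^{2,q}$. To a solution we attach the quantities
$$
w:=\sqrt{|\sigma+LW|^2+k^2},\qquad f:=b|H|\varphi^N,\qquad J:=b^2\varphi^NdH,\qquad\Lambda:=\max w>0.
$$
They satisfy
\begin{equation}\label{wf}
w^2=f^2+\varphi^{N+1}P\varphi,\qquad J=abfX\quad\text{where }\tau\ne0.
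\end{equation}
We define the \textit{level} $\lambda>0$ of the solution and a function $E$ by
\begin{equation}\label{level}
\Lambda=(t\lambda^a)^{-(n-1)},\qquad E:=\bigg(\frac{|\tau|}{\lambda}\bigg)^a=|H|\Lambda^{\frac1{n-1}}.
\end{equation}
The next proposition shows that $J$ is small below the level $\lambda$ and that $f$ nearly dominates $w$ above it. What matters is that the losses are only polynomial in $a$.

\begin{proposition}\label{pointwise}
Let $\alpha,\Gamma>0$. Consider a solution of \eqref{kCE} with $\|\sigma\|_{C^1}\le\Gamma\Lambda$ and $\max\{\lambda,\min|\tau|\}\ge\alpha$. Then, with $C=C(g,\tau,\alpha,\Gamma)$,
\begin{itemize}
\item[(a)] $f\le Ca\Lambda$ and $|J|\le Ca^2\Lambda$ on $M$;
\item[(b)] $|J|\le Ca\Lambda(\alpha/\lambda)^a$ on $\{|\tau|<\alpha\}$;
\item[(c)] $w\le f+Ca^2\Lambda E^{-1/6}$ on $\{|\tau|\ge\lambda\}$.
\end{itemize}
\end{proposition}

\begin{proof}
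Note that $|\tau|\ge\alpha$ wherever $|\tau|\ge\lambda$. Since $\frac{2N}{N+2}=\frac n{n-1}$, Lemma \ref{upper} gives
\begin{equation}\label{crude}
\varphi^{N+2}\le C\Lambda^2,\qquad f\le C\Lambda E,\qquad|J|\le Ca\Lambda|\tau|^{a-1}\lambda^{-a}.
\end{equation}
The last inequality proves (b).

Let $x$ be a maximum point of $f$. If $|\tau(x)|\le\lambda$, then $f(x)\le C\Lambda$ by \eqref{crude}. Otherwise $|\tau(x)|\ge\alpha$, so the first two derivatives of $u=\log|\tau|$ at $x$ are bounded by $C$. As $au+N\log\varphi$ is maximal at $x$, at this point
$$
\frac{\Delta\varphi}{\varphi}=\Delta\log\varphi-|d\log\varphi|^2\ge-\frac aN\Delta u-\frac{a^2}{N^2}|du|^2\ge-Ca^2.
$$
By \eqref{wf} and \eqref{crude}, $f(x)^2\le\Lambda^2+Ca^2\varphi(x)^{N+2}\le Ca^2\Lambda^2$. This is the first bound in (a). The second follows from \eqref{wf} on $\{|\tau|\ge\alpha\}$. It follows from (b) on $\{|\tau|<\alpha\}$, since this set is empty unless $\lambda\ge\alpha$.

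For (c), the vector equation and the embedding $W^{1,2n}\subset C^{0,1/2}$ give
\begin{equation}\label{holder}
|w(x)-w(y)|\le Ca^2\Lambda\,\mathrm{dist}(x,y)^{1/2}.
\end{equation}
Fix $x$ with $|\tau(x)|\ge\lambda$, and let $0<r\le r_0/a$. If $r_0=r_0(g,\tau,\alpha)$ is small, then $|H|\le(1+Car)|H(x)|$ on the ball of radius $r$ about $x$. Choose $\chi$ supported in this ball with $0\le\chi\le1$, $\chi(x)=1$ and $|\Delta\chi|\le Cr^{-2}$. Let $\mu$ be the largest number with $\mu\chi\le\varphi$, and let $y$ be a point of equality. Then $y$ lies in the ball, and
$$
\varphi(y)\le\mu\le\varphi(x),\qquad\Delta\varphi(y)\le\mu\Delta\chi(y)\le Cr^{-2}\varphi(x).
$$
Evaluating \eqref{wf} at $y$, we obtain
$$
w(y)\le f(y)+Cr^{-1}\varphi(x)^{\frac{N+2}2}\le(1+Car)f(x)+Cr^{-1}\varphi(x)^{\frac{N+2}2}.
$$
At $x$ we have $E\ge1$, so (a) gives
$$
\varphi^{\frac{N+2}2}=\Lambda\bigg(\frac{f}{b\Lambda E}\bigg)^{\frac{n-1}n}\le Ca\Lambda E^{-1/2}.
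$$
Combining these inequalities with (a) and \eqref{holder} yields
$$
w(x)\le f(x)+Ca^2\Lambda r^{1/2}+Ca\Lambda r^{-1}E(x)^{-1/2}.
$$
The choice $r=r_0a^{-1}E(x)^{-1/3}$ proves (c).
\end{proof}

\section{The proof of Theorems \ref{main1} and \ref{main2}}\label{sec.proof}

Both theorems follow from a general criterion. Assertions 1--3 below are those of Theorem \ref{main1}.

\begin{theorem}\label{criterion}
Let $g$ be a Yamabe-positive metric with no conformal Killing vector field. Assume that $\tau$ has a test pair $(Y,B)$ with constant $c$, and fix $a_*\ge1$ with $a_*>\frac c2\sqrt{\frac n{n-1}}$.
\begin{itemize}
\item[(i)] Assertion 1 holds for some $a_0$ independent of $\sigma$. If the pair is global, it holds with $a_0=a_*$.
\item[(ii)] Assertion 2 holds if $\{|\tau|=1\}$ has measure zero.
\item[(iii)] Assertion 3 holds with $a_1=a_*$ if $\tau>0$, the pair is global, $\int_M\la\sigma,B\ra=0$ and $|\sigma||d\tau|\not\equiv0$.
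\end{itemize}
\end{theorem}

The proof rests on the following estimate, in which $\alpha$ and $\beta$ are the levels of the pair.

\begin{lemma}\label{gap}
Let $a\ge a_*$. Consider a solution of \eqref{kCE} with $\|\sigma\|_{C^1}\le\Gamma\Lambda$ and $\lambda\le\beta$. Unless the pair is global, assume also that $\lambda\ge\alpha$. Put
$$
\delta_0:=\bigg(\frac\lambda\beta\bigg)^{a/6}+\bigg(\frac\alpha\lambda\bigg)^a,\qquad
\delta:=\delta_0+\frac1\Lambda\bigg|\int_M\la\sigma,B\ra\bigg|,
$$
where the second term of $\delta_0$ is omitted for a global pair. Then
\begin{equation}\label{gapestimate}
\|LW\|_{L^\infty}+k+\int_{\{|\tau|\ge\beta\}}|\sigma||X|^2\le Ca^3\delta^{\frac1{2n}}\Lambda,
\end{equation}
where $C$ depends only on $g$, $\tau$, the test pair, $a_*$ and $\Gamma$.
\end{lemma}

\begin{proof}
Proposition \ref{pointwise} applies. By its part (a), the left side of \eqref{gapestimate} is at most $Ca^2\Lambda$, so we may assume $\delta\le1$. The vector equation and (T1) give
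$$
\int_M\la J,Y\ra=-\frac12\int_M\la LW,B\ra=-\frac12\int_M\la\sigma+LW,B\ra+\frac12\int_M\la\sigma,B\ra.
$$
We use part (b) on the set $\{|\tau|<\alpha\}$, which is empty for a global pair, and then (T3) and part (c). This gives
$$
ab\int_{\{|\tau|\ge\alpha\}}f\la X,Y\ra
\le\frac c2\int_{\{|\tau|\ge\beta\}}w\la X,Y\ra+Ca\delta\Lambda
\le\frac c2\int_{\{|\tau|\ge\alpha\}}f\la X,Y\ra+Ca^2\delta\Lambda.
$$
Since $ab\ge a_*b>c/2$, it follows from (T2), and from (c) once more, that
\begin{equation}\label{L1}
\int_{\{|\tau|\ge\alpha\}}f|X|^2\le Ca^2\delta\Lambda,\qquad\int_{\{|\tau|\ge\beta\}}w|X|^2\le Ca^2\delta\Lambda.
\end{equation}
The first inequality, together with \eqref{wf}, (a) and (b), shows that $\int_M|J|^2\le Ca^5\delta\Lambda^2$. As $|J|\le Ca^2\Lambda$, we get $\int_M|J|^{2n}\le Ca^{4n+1}\delta\Lambda^{2n}$. Hence
$$
\|LW\|_{L^\infty}\le C\|J\|_{L^{2n}}\le Ca^3\delta^{\frac1{2n}}\Lambda.
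$$
Finally, $k\le w$ and $|\sigma|\le w+|LW|$. Moreover $X\not\equiv0$ on $\{|\tau|>\beta\}$, because $\tau$ is nonconstant and $M$ is connected. The second inequality in \eqref{L1} therefore bounds the other two terms of \eqref{gapestimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
\textit{Step 1. A compact operator.} Let $\mathcal X$ be the Banach space of continuous trace-free symmetric tensors, with the norm $\|A\|=\max|A|$. For $A\in\mathcal X$ and $k\ge0$, let $\varphi$ be the solution of \eqref{lich} with $H=t\tau^a$ and $w^2=|A|^2+k^2$. If $w\equiv0$, put $\varphi=0$. Let $W$ solve $-\frac12L^*LW=b^2\varphi^NdH$, and define
$$
T_k(A):=\sigma+LW.
$$
By Theorem \ref{known} and Lemma \ref{upper}, the map $(A,k)\mapsto\varphi\in C^0$ is continuous and sends bounded sets to bounded sets. So $(A,k)\mapsto T_k(A)$ is continuous and compact. The fixed points of $T_k$ with $(A,k)\ne(0,0)$ correspond bijectively to the solutions of \eqref{kCE}, and $\Lambda^2=\|A\|^2+k^2$.

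\medskip
\textit{Step 2. A ball of degree zero.} Let $a\ge a_*$. Choose $\lambda$ in the range allowed in Lemma \ref{gap}, and set
$$
\Lambda_*:=(t\lambda^a)^{-(n-1)},\qquad\mathcal B:=\{A\in\mathcal X:\|A\|<\Lambda_*\}.
$$
Assume that
\begin{equation}\label{barrier}
\delta_0+\frac{\|\sigma\|_{C^1}}{\Lambda_*}\le\epsilon_0a^{-6n},
\end{equation}
where $\epsilon_0\le1$. A solution of \eqref{kCE} with $\Lambda=\Lambda_*$ has level $\lambda$. By Lemma \ref{gap} with $\Gamma=1$, it would satisfy
$$
\Lambda_*\le\|\sigma\|_{L^\infty}+\|LW\|_{L^\infty}+k\le\big(\epsilon_0+C\epsilon_0^{\frac1{2n}}\big)\Lambda_*.
$$
We fix $\epsilon_0>0$, independent of $(a,t,\lambda,\sigma)$, so small that this is impossible. Then $A\ne T_k(A)$ whenever $k\ge0$ and $\|A\|^2+k^2=\Lambda_*^2$. By the homotopy invariance of the Leray--Schauder degree with varying domains (see \cite{Deimling}), the degree of $I-T_k$ on $\{A:\|A\|^2+k^2<\Lambda_*^2\}$ does not depend on $k$. This set is empty for $k>\Lambda_*$. Thus \eqref{barrier} implies
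\begin{equation}\label{degzero}
\deg(I-T_0,\mathcal B,0)=0.
\end{equation}

\medskip
\textit{Step 3. A subset of degree one.} This step is a variant of the construction of small solutions in \cite{HNT,MaxwellNonCMC}. Let $\sigma\not\equiv0$. Choose $\rho=\rho(g,\sigma)>0$ so that $\|A-\sigma\|_{L^q}\le\rho$ implies $\|A\|_{L^2}\ge\frac12\|\sigma\|_{L^2}$, and put
$$
\mathcal U:=\{A\in\mathcal B:\|A-\sigma\|_{L^q}<\rho\}.
$$
We claim that there are $\epsilon_1,C_1>0$, depending only on $(g,\sigma)$, such that $\sigma\in\mathcal U$ and $T_0(\overline{\mathcal U})\subset\mathcal U$ whenever
\begin{equation}\label{small}
|H|\le1,\qquad\|H\|_{L^q}\le\epsilon_1,\qquad C_1\big(1+\|dH\|_{L^\infty}\big)<\Lambda_*.
\end{equation}
Let $A\in\overline{\mathcal U}$; the constants below depend only on $(g,\sigma)$. Lemma \ref{upper} gives $\varphi\le C$, and so $(P+C')\varphi\ge|A|^2/C'$ for some $C'>0$. As in \cite{MaxwellNonCMC}, the positive lower bound for the Green function of $P+C'$ gives $\varphi\ge1/C$. Hence $\|P\varphi\|_{L^{2n}}\le C$ and $\|\varphi^N\|_{C^1}\le C$. Writing $\varphi^NdH=d(\varphi^NH)-Hd\varphi^N$, we obtain
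$$
\|LW\|_{L^q}\le C\|\varphi^NdH\|_{W^{-1,q}}\le C\|H\|_{L^q},\qquad\|LW\|_{L^\infty}\le C\|dH\|_{L^\infty}.
$$
This proves the claim. Since $\mathcal U$ is open, bounded and convex, the linear homotopy from $T_0$ to the constant $\sigma$ shows that $\deg(I-T_0,\mathcal U,0)=1$.

If both \eqref{barrier} and \eqref{small} hold, it follows from \eqref{degzero} that $T_0$ has a fixed point in $\mathcal U$ and another in $\mathcal B\setminus\overline{\mathcal U}$. So \eqref{CE} with data $(g,t\tau^a,\sigma)$ has two solutions.

\medskip
\textit{Step 4. Proof of (i) and (ii).} Take $\lambda=(\alpha+\beta)/2$. Then $\delta_0$ decays exponentially in $a$, so there is $a_0\ge a_*$ such that
\begin{equation}\label{half}
\delta_0\le\tfrac12\epsilon_0a^{-6n}
\end{equation}
for all $a\ge a_0$. If the pair is global, we can instead achieve \eqref{half} for any given $a\ge a_*$ by taking $\lambda$ small. Fix $a$ and $\lambda$ satisfying \eqref{half}. As $t\to0$ we have $\Lambda_*\to\infty$ and $H\to0$ in $C^1$. Hence \eqref{barrier} and \eqref{small} hold for all small $t$, and there are two solutions.

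For $\sigma\equiv0$ and $t=1$, \eqref{half} implies \eqref{barrier} and hence \eqref{degzero}. By Lemma \ref{upper}, $\|T_0(A)\|\le C(g,\tau,a)\|A\|^{n/(n-1)}$. So $I-T_0$ has degree one on a small ball about $0$, and $T_0$ has a nonzero fixed point. This proves (i).

For (ii), let $|\tau|\le1$, $t=1$ and $\lambda=(\alpha+\beta)/2<1$. As $a\to\infty$, both $\delta_0$ and $1/\Lambda_*$ decay exponentially, while $\|dH\|_{L^\infty}\le Ca$. By dominated convergence, $\|H\|_{L^q}\to0$. So \eqref{barrier} and \eqref{small} hold for all large $a$.

\medskip
\textit{Step 5. Proof of (iii).} Here $\beta=\min\tau$, and constants may depend on $\sigma$ but not on $a\ge a_*$ or $t$. Consider a solution with $k=0$. By orthogonality,
$$
\|\sigma\|_{L^2}\le\|\sigma+LW\|_{L^2}\le C\Lambda.
$$
Hence $\|\sigma\|_{C^1}\le\Gamma\Lambda$ with $\Gamma=\Gamma(g,\sigma)$, and $\lambda^a\le C/t$ by \eqref{level}. Suppose that $t\beta^a\ge C_2a^{36n}$ with $C_2$ large. Then $\lambda\le\beta$ and $\delta=(\lambda/\beta)^{a/6}\le CC_2^{-1/6}a^{-6n}$. Lemma \ref{gap} gives
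$$
\|LW\|_{L^\infty}+\int_M|\sigma||X|^2\le\eta\Lambda,\qquad\eta:=CC_2^{-\frac1{12n}}.
$$
If $\eta\le\frac12$, then $\Lambda\le2\|\sigma\|_{L^\infty}$, and so $0<\int_M|\sigma||X|^2\le2\eta\|\sigma\|_{L^\infty}$. This is false when $C_2$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Corollary \ref{ranktwo} gives a global test pair depending only on $(g,\tau)$. The critical set of $\tau$ has measure zero, and it contains $\{\tau=1\}$ when $\tau\le1$. Assertions 1 and 2 thus follow from parts (i) and (ii) of Theorem \ref{criterion}. Assertion 3 follows from part (iii), applied to the pair of Corollary \ref{ranktwo} with $\int\la\sigma,B\ra=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Sard's theorem, $|\tau|$ has a regular value $\beta\in(0,\max|\tau|)$ so close to $\max|\tau|$ that $\nabla^2\tau\ne0$ on $\{|\tau|>\beta\}$. Theorem \ref{construction} gives a test pair. The set of maximum points of $|\tau|$ has measure zero by \eqref{x1}. We conclude by parts (i) and (ii) of Theorem \ref{criterion}.
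\end{proof}

\section{The assumptions on the mean curvature}\label{sec.assumptions}

We first show that the smooth functions satisfying \eqref{old} form a small part of those covered by Theorem \ref{main1}.

\begin{proposition}\label{sphere}
Let $\tau>0$ be smooth and nonconstant, and assume \eqref{old}. Then $\tau$ has exactly two critical points, and at each of them $\nabla^2\tau$ is a nonzero multiple of $g$. In particular $M$ is homeomorphic to a sphere.
\end{proposition}

\begin{proof}
Use normal coordinates at a point $p$. Let $L_0$ be the Euclidean conformal Killing operator, and let $\|\cdot\|_r$ be the $L^2$ norm on $\{|x|<r\}$. By \eqref{old},
$$
\|L_0X\|_r\le C\|X\|_r+Cr\|\partial X\|_r.
$$
The rescaled form of \eqref{korn} then gives $\|L_0X\|_r\le C\|X\|_r$ for small $r$. By \eqref{korn}, Rellich's theorem and scaling, there is a Euclidean conformal Killing vector field $Q$ with
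$$
\|X-Q\|_r\le Cr\|L_0X\|_r\le Cr\|X\|_r.
$$
Since $Q$ has degree at most two, $\|Q\|_r\le C\|Q\|_{r/2}$. Hence $\|X\|_r\le C\|X\|_{r/2}$ for small $r$. It follows that if $X$ vanishes to infinite order at $p$, then it vanishes near $p$. The set of such points is open and closed, and therefore empty.

Now let $p$ be a critical point. Let $u_m$, of degree $m\ge2$, be the first nonzero homogeneous term in the Taylor series of $\log\tau-\log\tau(p)$. We have $LX=L_0du_m+O(|x|^{m-1})$ and $|X|^2=O(|x|^{2m-2})$, so $L_0du_m=0$. This means that $\partial_i\partial_ju_m=\mu\delta_{ij}$, and differentiating once more shows that $\mu$ is constant. Thus $u_m=\frac\mu2|x|^2$ with $\mu\ne0$.

So $\tau$ is a Morse function with indices $0$ and $n$ only. On a connected manifold it then has one minimum and one maximum, and Reeb's theorem applies.
\end{proof}

\begin{remark}
For smooth data, Theorem \ref{criterion} contains the main theorem of \cite{NguyenProgress} with the same range of exponents. Indeed, if \eqref{old} holds and $a>\frac c2\sqrt{\frac n{n-1}}$, then $\tau^a$ satisfies \eqref{old} with constant $c/a$. By Example \ref{oldpair} and Proposition \ref{sphere}, Theorem \ref{criterion} applies to $\tau^a$ with $a_*=1$. Since $\int\la\sigma,LX\ra=0$, it also gives nonexistence for large $t$ in this whole range, for every $\sigma\not\equiv0$.
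\end{remark}

We next show that the rank condition in Theorem \ref{main1} cannot be lowered. The example is modeled on the circle-dependent data of \cite[Section 3.2]{DHKM}, with a quotient taken to remove the conformal Killing vector fields. The conserved quantity in the proof is the analogue of the Misner--Sharp mass; compare the radial reduction in \cite{CN}.

\begin{proposition}\label{counterexample}
For each $n\ge4$ there are a closed Yamabe-positive manifold $(M,g)$ with no conformal Killing vector field, a TT-tensor $\sigma\not\equiv0$, and a function $\tau>0$ whose Hessian has rank one at each critical point, such that \eqref{CE} with data $(g,t\tau^a,\sigma)$ has a solution for all $a\ge1$ and $t>0$.
\end{proposition}

\begin{proof}
On $\mathbb{RP}^{n-1}$ choose a Yamabe-positive conformal class without conformal Killing vector fields \cite{BCS,LS}, and let $h$ be a Yamabe minimizer in it. The scalar curvature $R$ of $h$ is a positive constant. By the second variation formula, the first nonzero eigenvalue of its Laplacian is at least $R/(n-2)$. Lift $h$ to $S^{n-1}$ and put
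$$
M=\big((\mathbb R/\ell\mathbb Z)\times S^{n-1}\big)\big/\big((s,x)\sim(-s,-x)\big),\qquad g=ds^2+h.
$$
For small $\ell$, separation of variables shows that the first nonzero eigenvalue of $\Delta$ on $M$ is also at least $R/(n-2)$. The divergence $\phi$ of a conformal Killing vector field satisfies $\Delta\phi=\frac R{n-1}\phi$, so it vanishes. A Killing field of the compact product is the sum of a constant multiple of $\partial_s$ and a Killing field of $(S^{n-1},h)$. If it descends to $M$, the first term is zero, and the second descends to $\mathbb{RP}^{n-1}$ and is zero too.

Let $\tau=2+\cos(2\pi s/\ell)$ and $\sigma=ds^2-g/n$. Consider the tensors $A=z(s)\sigma$ with $z$ even. The operator $T_0$ of Section \ref{sec.proof} preserves this closed subspace of $\mathcal X$. Indeed, \eqref{lich} can be solved among even functions of $s$ by sub- and supersolutions, and
$$
L(\omega(s)\,ds)=2\omega'\sigma,\qquad\mathrm{div}(z\sigma)=b^2z'\,ds,\qquad|\sigma|=b.
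$$
At a fixed point, $z$ has mean value $1$ and
\begin{equation}\label{odes}
-\kappa\varphi''+R\varphi=b^2\big(z^2-H^2\varphi^{2N}\big)\varphi^{-N-1},\qquad z'=\varphi^NH',
\end{equation}
where $\kappa=\frac{4(n-1)}{n-2}$. Fix $a$. For $t=0$ the operator $T_0$ is constant. By the Leray--Schauder continuation theorem \cite[Theorem 3.2]{Rabinowitz}, there is an unbounded connected set $\mathcal C$ of fixed points $(t,z)$, with $t\ge0$, which contains $(0,1)$.

Put $y=z-H\varphi^N$. Then $y'=-H(\varphi^N)'$ and $z^2-H^2\varphi^{2N}=y(y+2H\varphi^N)$. Differentiating and using \eqref{odes}, we find that
$$
m:=\frac R2\varphi^2-\frac\kappa2(\varphi')^2+\frac{b^2}Ny^2\varphi^{-N}
$$
is constant. Evaluating it at a maximum point of $\varphi$ gives $m\ge\frac R2\max\varphi^2$. A zero of $y$ would therefore be a maximum point of $\varphi$. At such a point \eqref{odes} would give $\kappa\varphi''=R\varphi>0$, which is impossible.

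So $y$ never vanishes. Since $y=1$ at $(0,1)$, we have $y>0$ along $\mathcal C$. Consequently $z>0$ and $|z'|\le a|\tau'/\tau|z$. As $z$ has mean value $1$, it is bounded on $\mathcal C$ independently of $t$. Since $\mathcal C$ is connected and unbounded, $t$ takes every positive value on it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACI} P. T. Allen, A. Clausen and J. Isenberg, Near-constant mean curvature solutions of the Einstein constraint equations with non-negative Yamabe metrics, \textit{Classical Quantum Gravity} 25 (2008), 075009.

\bibitem{Anderson} M. T. Anderson, On the conformal method for the Einstein constraint equations, arXiv:1812.06320.

\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, KIDs are non-generic, \textit{Ann. Henri Poincar\'e} 6 (2005), 155--194.

\bibitem{CN} P. Castillon and C. Nguyen-The, Spherically symmetric solutions to the Einstein-scalar field conformal constraint equations, arXiv:2602.20099.

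\bibitem{CB} Y. Choquet-Bruhat, Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires, \textit{Acta Math.} 88 (1952), 141--225.

\bibitem{CBY} Y. Choquet-Bruhat and J. W. York, The Cauchy problem, in \textit{General Relativity and Gravitation}, Vol. 1, Plenum, New York, 1980, 99--172.

\bibitem{DGH} M. Dahl, R. Gicquaud and E. Humbert, A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method, \textit{Duke Math. J.} 161 (2012), 2669--2697.

\bibitem{Dain} S. Dain, Generalized Korn's inequality and conformal Killing vectors, \textit{Calc. Var. Partial Differential Equations} 25 (2006), 535--540.

\bibitem{Deimling} K. Deimling, \textit{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{DHKM} J. Dilts, M. Holst, T. Kozareva and D. Maxwell, Numerical bifurcation analysis of the conformal method, arXiv:1710.03201.

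\bibitem{Gicquaud} R. Gicquaud, What uniqueness for the Holst--Nagy--Tsogtgerel--Maxwell solutions to the Einstein conformal constraint equations?, arXiv:2401.07225.

\bibitem{HNT} M. Holst, G. Nagy and G. Tsogtgerel, Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions, \textit{Comm. Math. Phys.} 288 (2009), 547--613.

\bibitem{Isenberg} J. Isenberg, Constant mean curvature solutions of the Einstein constraint equations on closed manifolds, \textit{Classical Quantum Gravity} 12 (1995), 2249--2274.

\bibitem{Li} A. Lichnerowicz, L'int\'egration des \'equations de la gravitation relativiste et le probl\`eme des $n$ corps, \textit{J. Math. Pures Appl.} 23 (1944), 37--63.

\bibitem{LS} T. Liimatainen and M. Salo, Nowhere conformally homogeneous manifolds and limiting Carleman weights, arXiv:1011.2507.

\bibitem{MaxwellRough} D. Maxwell, Rough solutions of the Einstein constraint equations on compact manifolds, \textit{J. Hyperbolic Differ. Equ.} 2 (2005), 521--546.

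\bibitem{MaxwellNonCMC} D. Maxwell, A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature, \textit{Math. Res. Lett.} 16 (2009), 627--645.

\bibitem{MaxwellModel} D. Maxwell, A model problem for conformal parameterizations of the Einstein constraint equations, \textit{Comm. Math. Phys.} 302 (2011), 697--736.

\bibitem{McLean} W. McLean, \textit{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{NguyenNonexistence} T. C. Nguyen, Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations, arXiv:1507.01081.

\bibitem{NguyenProgress} T. C. Nguyen, Progress on nonuniqueness of solutions to the vacuum Einstein conformal constraint equations with positive Yamabe invariant, arXiv:1802.00077.

\bibitem{Rabinowitz} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \textit{J. Funct. Anal.} 7 (1971), 487--513.

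\end{thebibliography}

\end{document}
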